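\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\kp}{\mathcal{K}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\fd}{\rightsquigarrow}

\begin{document}

\title[On the simple homotopy version of Theorem A]{On the simple homotopy version of Quillen's Theorem A for posets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An order preserving map between finite posets with contractible Quillen fibers induces a homotopy equivalence of order complexes, by results of McCord and Quillen. Barmak showed that this equivalence is simple. We give a shorter proof of Barmak's theorem. It consists of a single induction, in which the domain is enlarged inside the ordinary mapping cylinder, one contractible piece at a time. The same induction proves the simplicial, $n$-connected and homological versions.
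\end{abstract}

\subjclass[2020]{55U10, 06A07, 55P10, 57Q10.}

\keywords{Fiber lemma, posets, mapping cylinder, simple homotopy equivalences}

\maketitle

\section{Introduction}

In 1966 McCord showed that weak homotopy equivalences can be recognized locally, over the members of a basis-like open cover \cite[Theorem 6]{Mcc}. Some years later Quillen's Theorem A \cite{Qui2} gave a local criterion for a functor to induce a homotopy equivalence of classifying spaces. For finite posets the two results lead to the same statement.

The \textit{order complex} $\kp(X)$ of a finite poset $X$ has one simplex for each non-empty chain of $X$, and an order preserving map $f:X\to Y$ gives a simplicial map $\kp(f):\kp(X)\to\kp(Y)$. For $y\in Y$ put $U_y=\{y'\in Y \ | \ y'\le y\}$.

\begin{teo}[McCord, Quillen] \label{mq}
Let $X$ and $Y$ be finite posets and let $f:X\to Y$ be order preserving. If all the complexes $\kp(f^{-1}(U_y))$, $y\in Y$, are contractible, then $\kp(f)$ is a homotopy equivalence.
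\end{teo}

Walker \cite{Wal} derived this from the Carrier lemma, and de Silva \cite[Theorem 6.1.1]{Sil} has recently derived it from an extension of that lemma to spaces covered by a poset of contractible subsets. The conclusion in both cases is a homotopy equivalence. Barmak \cite[Theorem 1.2]{Bar} proved that more is true.

\begin{teo}[Barmak] \label{main}
Let $X$ and $Y$ be finite posets and let $f:X\to Y$ be order preserving. If all the complexes $\kp(f^{-1}(U_y))$, $y\in Y$, are contractible, then $\kp(f)$ is a simple homotopy equivalence.
\end{teo}

Barmak's proof uses an auxiliary poset, the non-Hausdorff mapping cylinder of \cite{BM}. He reduces it to $Y$ along a linear extension of $X$, and to $X$ along a linear extension of $Y$. Each step is justified by writing a link as a join and applying the Gluing theorem and Cohen's criterion \cite[(20.1)]{Coh}. The two reductions are then compared with $\kp(f)$ by means of the fact that comparable maps are homotopic. Fern\'andez and Minian \cite{FM} extend this method to relations.

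In this article we prove Theorem \ref{main} with one lemma and one induction. We need no auxiliary poset, links, joins or comparison of maps up to homotopy, and we do not assume Theorem \ref{mq}. The idea is the following. The ordinary mapping cylinder of $\kp(f)$ is covered by contractible pieces, one for each $y\in Y$, and the hypothesis says that $\kp(X)$ has contractible intersection with every piece. \textit{This property is preserved when we add to the subcomplex a minimal piece that it does not yet contain.} We can therefore keep adding pieces until the cylinder is full.

Besides the collapse of a mapping cylinder onto its target, the only result we quote for the proof is Whitehead's theorem that an inclusion of finite contractible complexes is simple. Some form of it is unavoidable: when $Y$ is a point, Theorem \ref{main} says that every contractible order complex has the simple homotopy type of a point.

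Several ingredients come from earlier work. The notion of a basis-like cover is McCord's, and de Silva's separated systems express essentially the same condition. Lemma \ref{attach} is a standard consequence of Whitehead's theorem, and its special case for stars and links is the basic step in \cite{Bar}. Local criteria for a map to be simple go back to Cohen \cite[Theorem 11.1]{Coh2} (see also \cite{Lur} and \cite[Corollary 3.15]{Har}). We do not claim the statement of Proposition \ref{fill} as new, since it also follows by a familiar kind of induction from the Gluing theorem and the Sum theorem for Whitehead torsion \cite[(23.1)]{Coh}. Our contribution is its direct proof, which uses neither.

The proof of Theorem \ref{main} is in Section \ref{secproof}. The last two sections apply the same argument to simplicial maps, and to fibers which are only $n$-connected or homologically $n$-connected.

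\section{Preliminaries}

By a complex we mean a finite CW-complex. Simplicial complexes are regarded as CW-complexes through their realizations, and contractible spaces are non-empty. We follow \cite[\S 4 and \S 5]{Coh} for the basic definitions.

An \textit{elementary expansion} attaches a ball $D^{n}\times[0,1]$ to a complex by a map from $D^{n}\times\{0\}\cup\partial D^{n}\times[0,1]$ to the $n$-skeleton which sends $\partial D^n\times\{1\}$ into the $(n-1)$-skeleton. This adds one $n$-cell and one $(n+1)$-cell. The reverse move is an \textit{elementary collapse}, and a \textit{formal deformation} is a finite sequence of moves of these two kinds. A map is a \textit{simple homotopy equivalence} if it is homotopic to the composite of the inclusions and retractions of some formal deformation. Composites and homotopy inverses of such maps are again simple homotopy equivalences.

If $K$ is a subcomplex of $M$, we write $K\fd M$ when there is a formal deformation from $K$ to $M$ in which no cell of $K$ is ever removed. This relation is transitive, and it implies that the inclusion $K\hookrightarrow M$ is a simple homotopy equivalence. The following is the contractible case of Whitehead's theorem on simply connected complexes, which expresses the vanishing of the Whitehead group of the trivial group (\cite{Whi}, \cite[(8.5)]{Coh}).

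\begin{teo}[Whitehead] \label{wh}
If $A$ is a contractible subcomplex of a contractible complex $B$, then $A\fd B$.
\end{teo}

The \textit{mapping cylinder} $M$ of a simplicial map $\varphi:K\to L$ is the complex obtained from $K\times[0,1]\sqcup L$ by identifying $(a,1)$ with $\varphi(a)$. We regard $K=K\times\{0\}$ as a subcomplex of $M$. The projection $r:M\to L$ is the identity on $L$ and sends $(a,t)$ to $\varphi(a)$. It is a simple homotopy equivalence, since $M$ collapses to $L$: remove the pairs of open cells $\sigma\times\{0\}$, $\sigma\times(0,1)$ in order of decreasing dimension. As $r|_K=\varphi$, we have
\begin{equation} \label{cyl}
K\fd M \quad\Longrightarrow\quad \varphi \textrm{ is a simple homotopy equivalence.}
\end{equation}
For a subcomplex $T\subseteq L$, the subcomplex $r^{-1}(T)$ is the mapping cylinder of $\varphi^{-1}(T)\to T$. Thus it deformation retracts to $T$, and it meets $K$ in $\varphi^{-1}(T)$.

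A family of subcomplexes of a complex is a \textit{basis-like cover} if its union is the whole complex and the intersection of any two members is a (possibly empty) union of members.

\section{A short proof of Theorem \ref{main}} \label{secproof}

\begin{lema} \label{attach}
Let $V$ and $B$ be subcomplexes of a complex. If $B$ and $V\cap B$ are contractible, then $V\fd V\cup B$.
\end{lema}
\begin{proof}
Let $A=V\cap B$. Theorem \ref{wh} gives a formal deformation $A=B_0,B_1,\ldots,B_k=B$ in which no cell of $A$ is removed. Glue $V$ to each $B_i$ along $A$. No cell of $V$ is attached to a cell of $B_i\smallsetminus A$, so the same moves form a formal deformation from $V$ to $V\cup B$, and they remove no cell of $V$.
\end{proof}

\begin{prop} \label{fill}
Let $\bb$ be a basis-like cover of a complex $M$ by contractible subcomplexes. If $K$ is a subcomplex of $M$ whose intersection with every member of $\bb$ is contractible, then $K\fd M$.
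\end{prop}
\begin{proof}
We use induction on the number of cells outside $K$, the case $K=M$ being trivial. If $K\neq M$, let $B\in\bb$ be minimal under inclusion among the members not contained in $K$. By Lemma \ref{attach}, $K\fd K\cup B$. It suffices then to check that $K\cup B$ again has contractible intersection with every $C\in\bb$.

If $B\not\subseteq C$, then $B\cap C$ is a union of members strictly contained in $B$. These lie in $K$ by minimality, so $(K\cup B)\cap C=K\cap C$, which is contractible.

If $B\subseteq C$, then $(K\cup B)\cap C=(K\cap C)\cup B$. Since $(K\cap C)\cap B=K\cap B$ is contractible, Lemma \ref{attach} shows that this union is homotopy equivalent to $K\cap C$, and so it is contractible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
A non-empty chain of $Y$ lies in $U_y$ exactly when its maximum does. Hence the cones $\kp(U_y)$ cover $\kp(Y)$, and
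$$\kp(U_y)\cap\kp(U_z)=\bigcup_{w\in U_y\cap U_z}\kp(U_w).$$
Let $M$ be the mapping cylinder of $\kp(f)$, with projection $r$. Preimages preserve unions and intersections, so the subcomplexes $M_y=r^{-1}(\kp(U_y))$ form a basis-like cover of $M$. Each $M_y$ deformation retracts to the cone $\kp(U_y)$, and $\kp(X)\cap M_y=\kp(f^{-1}(U_y))$ is contractible by hypothesis. Proposition \ref{fill} gives $\kp(X)\fd M$, and the theorem follows from \eqref{cyl}.
\end{proof}

\begin{obs}
A reader interested only in Theorem \ref{mq} can read $K\fd M$ as ``$M$ deformation retracts to $K$''. Theorem \ref{wh} is then the elementary fact \cite[Corollary 0.20]{Hat}, and Lemma \ref{attach} follows by extending a deformation retraction of $B$ onto $V\cap B$ by the identity of $V$. The rest of the proof is unchanged.
\end{obs}

\section{The simplicial statement}

The order on $Y$ served only to provide a basis-like cover of $\kp(Y)$. Any other such cover will do.

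\begin{teo} \label{cover}
Let $\varphi:K\to L$ be a simplicial map between finite simplicial complexes. Suppose that $L$ has a basis-like cover such that $T$ and $\varphi^{-1}(T)$ are contractible for each member $T$. Then $\varphi$ is a simple homotopy equivalence.
\end{teo}
\begin{proof}
Apply Proposition \ref{fill} to the cover of the mapping cylinder by the subcomplexes $r^{-1}(T)$, and use \eqref{cyl}.
\end{proof}

The closed simplices of $L$ form a basis-like cover. We thus recover the simplicial version of Theorem \ref{main} given in \cite[Section 4]{Bar}, without passing to barycentric subdivisions.

\begin{coro}
A simplicial map between finite simplicial complexes is a simple homotopy equivalence whenever all the preimages of closed simplices are contractible.
\end{coro}

The simple homotopy forms of the Nerve lemma and of Dowker's Theorem are deduced from Theorem \ref{main} in \cite[Section 4]{Bar}.

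\section{Two variants}

Fix $n\ge 0$. A map is an \textit{$(n+1)$-equivalence} if, for every base point, it induces bijections on $\pi_i$ for $i\le n$ and a surjection on $\pi_{n+1}$. We call it a \textit{homology $(n+1)$-equivalence} if the corresponding condition holds for the integral homology groups. A space is \textit{homologically $n$-connected} if it is non-empty and its reduced integral homology vanishes in degrees at most $n$. Part (a) of the next result is due to Bj\"orner \cite[Theorem 2]{Bjo} and part (b) to Quillen \cite{Qui}.

\begin{teo} \label{conn}
Let $X$ and $Y$ be finite posets and let $f:X\to Y$ be order preserving.
\begin{enumerate}
\item[(a)] If all the complexes $\kp(f^{-1}(U_y))$ are $n$-connected, then $\kp(f)$ is an $(n+1)$-equivalence.
\item[(b)] If they are all homologically $n$-connected, then $\kp(f)$ is a homology $(n+1)$-equivalence.
\end{enumerate}
\end{teo}

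As in \cite{Bar}, it is enough to replace the basic lemma. Here the replacement requires neither homotopy excision nor the connectivity of joins.

\begin{lema} \label{attachn}
Let $V$ and $B$ be subcomplexes of a complex, with $B$ contractible. If $V\cap B$ is (homologically) $n$-connected, then $V\hookrightarrow V\cup B$ is a (homology) $(n+1)$-equivalence.
\end{lema}
\begin{proof}
Let $A=V\cap B$. If $A$ is $n$-connected, the pair $(B,A)$ is $(n+1)$-connected. By \cite[Proposition 4.15]{Hat}, $B$ is then homotopy equivalent relative to $A$ to a space obtained from $A$ by attaching cells of dimension at least $n+2$. Gluing $V$ along $A$ gives the same description of $V\cup B$ relative to $V$, and cellular approximation proves the claim. In the homological case, $H_i(V\cup B,V)\cong H_i(B,A)\cong\widetilde{H}_{i-1}(A)=0$ for $i\le n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
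Run the induction of Proposition \ref{fill} on the cover $\{M_y\}$, now asking that the intersections of $K$ with the members be (homologically) $n$-connected. By Lemma \ref{attachn}, $K\hookrightarrow K\cup B$ is a (homology) $(n+1)$-equivalence. So is $K\cap C\hookrightarrow(K\cap C)\cup B$ when $B\subseteq C$, and the other intersections do not change. Hence the condition passes from $K$ to $K\cup B$. Composing the inclusions, $\kp(X)\hookrightarrow M$ is a (homology) $(n+1)$-equivalence. The same holds for $\kp(f)$, because $r$ is a homotopy equivalence.
\end{proof}

\end{document}
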